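\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Quadratic Transformations of Garnier Systems\\
with a Classification of Their Algebraic Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vid\=unas and Kitaev gave compact formulas for the quadratic transformation of the sixth Painlev\'e equation. We show that this transformation is the first case of a single formula, valid for Garnier systems in one, two and three variables. The other two cases produce isomonodromic deformations on curves of genus one and two. A second formula relates the two-variable Garnier systems with local monodromy differences $(0,0,0,0,1)$ and $(\frac12,\frac12,\frac12,\frac12,\frac12)$, by a map of degree $16$. We prove that, up to Schlesinger and fractional-linear transformations, this map and its inverse are the only non-trivial algebraic transformations between Garnier systems in two or more variables. No restriction on the parameters is made.

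\medskip\noindent
{\bf Mathematics Subject Classification}: 34M55, 34M56, 33E17.\\
{\bf Key words}: Sixth Painlev\'e equation, Garnier system, quadratic (or folding) transformation.
\end{abstract}

\section{Introduction}

The Garnier system in $n$ variables governs isomonodromic deformations of the $2\times2$ Fuchsian equation
\begin{equation}\label{fuchs}
\frac{d\Psi}{d\lambda}=A(\lambda)\Psi,\qquad
A(\lambda)=\sum_{j=1}^{n+2}\frac{A_j}{\lambda-t_j}.
\end{equation}
Here $A_j$ has eigenvalues $\pm\theta_j/2$, and $-\sum A_j=\diag(\theta_\infty/2,-\theta_\infty/2)$. Two of the $t_j$ may be fixed at $0$ and $1$. Let $q_1,\dots,q_n$ be the zeros of the upper-right entry of $A(\lambda)$, and let $p_k$ be the upper-left entry of $A(q_k)$. The Schlesinger equations
\begin{equation}\label{schl}
\frac{\partial A_i}{\partial t_j}=\frac{[A_i,A_j]}{t_i-t_j}\quad(i\ne j),
\qquad \sum_i A_i=\mbox{const},
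\end{equation}
induce a Hamiltonian system for the unordered pairs $(q_k,p_k)$; see \cite{IKSY}. We denote it by $G_n(\theta_1,\dots,\theta_{n+2},\theta_\infty)$. The values $\theta_\infty$ and $2-\theta_\infty$ give the same system, so we may assume $\theta_\infty\neq0$. A solution is {\em non-degenerate} if the $q_k$ are finite, distinct, and different from the $t_j$. For $n=1$ and the poles $0,1,t$, the function $q_1$ solves the sixth Painlev\'e equation. As in \cite{VK}, we write that equation as $P_{VI}(\theta_0,\theta_1,\theta_t,\theta_\infty;t)$.

Every Garnier system has two kinds of birational symmetries. {\em Fractional-linear transformations} permute the $n+3$ singular points. {\em Schlesinger transformations} \cite{JM}, among which we count the sign changes of the $\theta_j$, keep the singular points and keep the monodromy matrices up to sign. They exist whenever the local traces $2\cos\pi\theta_j$ of the two systems agree up to an even number of sign changes.

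For $n=1$ there are also the Okamoto transformations and Kitaev's quadratic transformation \cite{K},
\begin{equation}\label{kit}
\textstyle (a,a,b,b)\mapsto(\frac12,\frac12,a,b).
\end{equation}
Okamoto transformations convert (\ref{kit}) into the transformation of Manin \cite{M} and Ramani--Grammaticos--Tamizhmani \cite{RGT}. Vid\=unas and Kitaev \cite{VK} used this to obtain compact formulas for (\ref{kit}). The geometry of such foldings is studied in \cite{TOS}, and their action on monodromy is computed in \cite{MV}.

This paper concerns the extension of these results to several variables. The extensions known to us are pull-backs of (\ref{fuchs}) along ramified coverings, which were studied systematically by Diarra and Loray \cite{DL}. They lead from $G_2(\frac12,\frac12,\frac12,\frac12,\theta)$ to an elliptic curve \cite{DL,LR}, and from $G_3(\frac12,\dots,\frac12)$ to a curve of genus two \cite{HL}. Neither has a Garnier system as its target. We prove the following.
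\begin{enumerate}
\item[\it(i)] One explicit formula transforms the systems
\[
G_1(\theta_1,\theta_2,0,1),\qquad G_2(\theta_1,0,0,0,1),\qquad G_3(0,0,0,0,0,1)
\]
into isomonodromy equations on curves of genus $0$, $1$, $2$ respectively. Its first case is the transformation of \cite{VK}, up to Okamoto transformations. These transformations remove logarithmic singularities, so they are not pull-backs.
\item[\it(ii)] A formula with four square roots transforms $G_2(0,0,0,0,1)$ into $G_2(\frac12,\frac12,\frac12,\frac12,\frac12)$.
\item[\it(iii)] For $n\ge2$ and arbitrary parameters, {\it(ii)} and the birational symmetries above account for all algebraic transformations between Garnier systems.
\end{enumerate}

Several ideas in the proofs are borrowed. Lemma \ref{lem:okubo} is an instance of Harnad's duality \cite{H}, or of the invariance of the Schlesinger equations under middle convolution \cite{HF}. Its skew-symmetric form for three nilpotent residues underlies \cite{DM}. The related correspondence between $4\times4$ Stokes matrices and the two-holed torus is treated in \cite{FW}. The autonomous counterpart of our genus two case is the description of the Hitchin system by an intersection of two quadrics \cite{B}. In proving {\it(iii)} we use the action of Dehn twists on monodromy data, in the spirit of \cite{G,CL}.

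\section{The old and new results}

We begin with $n=1$. Here
\begin{equation}\label{qdot}
\frac{dq}{dt}=\frac{q(q-1)(q-t)}{t(t-1)}\Bigl(2p+\frac1{q-t}\Bigr),
\end{equation}
and the Okamoto operators of \cite{VK} can be written as
\begin{equation}\label{oka}
K_{[\nu_0,\nu_1,\nu_t,\nu_\infty]}\,q=q+
\frac{\nu_0+\nu_1+\nu_t+\nu_\infty}{2p-\frac{\nu_0}{q}-\frac{\nu_1}{q-1}-\frac{\nu_t}{q-t}}.
\end{equation}

\begin{lemma}[\cite{RGT}, {\cite[Lemma 2.1]{VK}}]\label{lem:old}
Let $q=\eta^2$ solve $P_{VI}(0,\theta_1,\theta_2,1;t)$, where $t=\tau^2$, and put
\begin{equation}\label{moeb}
\mu(z)=\frac{(\tau+1)(z+1)}{(\tau-1)(z-1)}.
\end{equation}
Then $\mu(\eta)$ solves $P_{VI}\bigl(\frac{\theta_1}2,\frac{\theta_2}2,\frac{\theta_2}2,\frac{\theta_1}2+1;\mu(\tau)\bigr)$.
\end{lemma}

The main theorem of \cite{VK} is a closed form of this map composed with an Okamoto transformation on each side, for $\theta_1=a+b-1$ and $\theta_2=b-a$.

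Now consider a non-degenerate solution of $G_n(\theta_1,\dots,\theta_m,0,\dots,0,1)$. Put $r=n+m$, and extend the list of pairs $(q_k,p_k)$ by
\[
q_{n+j}=t_j,\qquad p_{n+j}=\theta_j/2\qquad(1\le j\le m).
\]
We use the polynomials
\begin{gather*}
D(\lambda)=\prod_{j\le m}(\lambda-t_j)^2\prod_{j>m}(\lambda-t_j),\\
Q(\lambda)=\prod_{k=1}^r(\lambda-q_k),\qquad
L_k(\lambda)=\frac{Q(\lambda)}{Q'(q_k)(\lambda-q_k)},
\end{gather*}
and arbitrary branches of the square roots
\[
v_k=\sqrt{D(q_k)}\quad(k\le n),\qquad v_k=\sqrt{D''(q_k)/2}\quad(k>n).
\]

Second order Fuchsian equations on a curve are considered projectively, that is, through the ratio of two solutions. An {\em apparent singularity} has exponent difference $2$ and trivial monodromy. In genus $g$, the equations with $N$ prescribed singularities and $3g-3+N$ apparent ones depend on $2(3g-3+N)$ parameters. Their isomonodromic deformations are the analogue of the Garnier system \cite{I}.

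\begin{theorem}\label{th:curve}
Let $n\in\{1,2,3\}$ and $m=3-n$. Let $\cC$ be the smooth compact model of $v^2=D(\lambda)$, which has genus $n-1$. For a general solution of $G_n(\theta_1,\dots,\theta_m,0,\dots,0,1)$, the equation
\begin{equation}\label{main}
\frac{v-\sum_{k=1}^n v_kL_k(\lambda)}{Q(\lambda)}+2\sum_{k=1}^3\frac{p_kv_k}{Q'(q_k)}=0
\end{equation}
defines $n$ points of $\cC$. They are the apparent singularities of a second order Fuchsian equation on $\cC$ with constant projective monodromy. Its other singularities are the two points above each $t_j$ with $j\le m$, where the exponent differences are $(1+\theta_j)/2$ and $(1-\theta_j)/2$. For fixed $t_j$, the equations so obtained depend on the full number $2n$ of parameters.
\end{theorem}

In Section \ref{sec:var} we check that for $n=1$ this is an Okamoto transform of Lemma \ref{lem:old}. The next transformation has Garnier systems on both sides.

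\begin{theorem}\label{th:fold}
Take a non-degenerate solution of $G_2(0,0,0,0,1)$, and put
\begin{equation}\label{slopes}
u_j=\sqrt{\frac{t_j-q_1}{t_j-q_2}}\quad(1\le j\le4),\qquad u_\infty=1,
\end{equation}
with arbitrary branches. Then there is an isomonodromic Fuchsian system with the poles $t_1,\dots,t_4,\infty$, algebraic in $(t,q,p)$, whose residues have eigenvalues $\pm\frac14$ and have $(u_j,1)^T$ as eigenvectors for $-\frac14$.

A general solution of $G_2(\frac12,\frac12,\frac12,\frac12,\frac12)$ arises in this way. The inverse transformation is rational of degree $16$: the functions $q_1,q_2$ are the critical values of the quadratic rational function $R$ with $R(u_j)=t_j$ and $R(u_\infty)=\infty$.
\end{theorem}

An {\em algebraic transformation} between $G_n(\theta)$ and $G_n(\tilde\theta)$ is an irreducible algebraic correspondence between their phase spaces $\{(t,q,p)\}$ and $\{(\tilde t,\tilde q,\tilde p)\}$ with three properties. It is dominant and generically finite over both spaces, $\tilde t$ is an algebraic function of $t$, and its local branches send solutions to solutions.

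\begin{theorem}\label{th:class}
Let $n\ge2$, and let $\theta,\tilde\theta$ be arbitrary. Up to composition with Schlesinger and fractional-linear transformations, an algebraic transformation between $G_n(\theta)$ and $G_n(\tilde\theta)$ is the identity, the transformation of Theorem $\ref{th:fold}$, or the inverse of the latter. In particular, for $n\ge3$ every algebraic transformation is birational.
\end{theorem}

This classification does not address $n=1$ or curves of positive genus.

\section{Preliminaries}

In this section $n$ and $m$ are arbitrary. Let $U$ be the diagonal matrix of size $r+2$ with characteristic polynomial $D$, and let $E_j$ be the projector onto its $t_j$-eigenspace. A dot denotes the standard symmetric bilinear form.

A symmetric $2\times2$ matrix is the Gram matrix of two vectors in $\CC^2$, or in $\CC^1$ if it is singular. Hence there are $x,y\in\CC^{r+2}$ with
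\begin{equation}\label{fact}
A_j=\begin{pmatrix}x\cdot E_jy&-x\cdot E_jx\\ y\cdot E_jy&-x\cdot E_jy\end{pmatrix}.
\end{equation}
Since $\theta_\infty=1$, we have $x\cdot x=y\cdot y=0$ and $x\cdot y=-\frac12$. Consider the system
\begin{equation}\label{okubo}
(\lambda-U)\frac{dY}{d\lambda}=\bigl(V-\tfrac12\bigr)Y,\qquad V=yx^T-xy^T.
\end{equation}
It has the constant solution $x$. As $V$ is skew-symmetric, the system preserves the form $\langle Y,Z\rangle=Y\cdot(\lambda-U)Z$. We write $x^\perp$ for the orthogonal complement of $x$ with respect to this form.

\begin{lemma}\label{lem:okubo}
Along a solution of $(\ref{schl})$, the monodromy of $(\ref{okubo})$ on $x^\perp$ is constant as an orthogonal representation.
\end{lemma}
\begin{proof}
We vary one $t_j$ at a time. Let $\partial_jx=\Omega x$ and $\partial_jy=\Omega y$, where $\Omega$ is the skew-symmetric matrix
\[
\Omega=\sum_{i\ne j}\frac{E_iVE_j+E_jVE_i}{t_i-t_j}.
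\]
Then $\partial_jV=[\Omega,V]$. We also have
\begin{equation}\label{comm}
[E_i,\Omega]=\frac{E_iVE_j-E_jVE_i}{t_i-t_j}\quad(i\ne j),\qquad [U,\Omega]=[V,E_j].
\end{equation}
The first identity shows that the matrices (\ref{fact}) satisfy (\ref{schl}). For the residues $V_i=E_i(V-\frac12)$ of (\ref{okubo}), it gives
\[
\partial_jV_i=[\Omega,V_i]+\frac{[V_i,V_j]}{t_i-t_j}\qquad(i\neq j).
\]
Together with $\partial_jV=[\Omega,V]$, this says that (\ref{okubo}) is compatible with
\[
\partial_jY=\Bigl(\Omega-\frac{V_j}{\lambda-t_j}\Bigr)Y.
\]
The vector $x$ solves this equation too. By the second identity in (\ref{comm}), the equation preserves $\langle\,,\rangle$.
\end{proof}

Put $\pi_k=\frac1{2(\lambda-q_k)}-p_k$ for $k\le n$, and $\pi_k=-p_k$ for $k>n$.

\begin{lemma}\label{lem:arrow}
In a suitable orthonormal frame, the restriction of $(\ref{okubo})$ to $x^\perp$ is
\begin{equation}\label{arrow}
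\frac{dw_0}{d\lambda}=\sum_{k=1}^ra_kw_k,\qquad \frac{dw_k}{d\lambda}=-a_kw_0,\qquad
a_k=\frac{i\,\pi_kv_k\sqrt{L_k}}{\sqrt D}.
\end{equation}
\end{lemma}
\begin{proof}
Let $f=(\lambda-U)^{-1}x$. By (\ref{fact}), $x\cdot f=\kappa Q/D$, where $\kappa\ne0$ does not depend on $\lambda$. Expansion at infinity gives $\langle x,x\rangle=-\kappa$.

For $k\le n$ put $e_k=f(q_k)$. For $k=n+j$ take $e_k$ in the plane $\im E_j$, with $x\cdot e_k=0$ and $e_k\cdot e_k=-x\cdot E_jx$. In this case $(y\cdot e_k)^2=-\det A_j$, and we fix the sign of $e_k$ by $y\cdot e_k=\theta_j/2$. For all $k$ we now have
\[
x\cdot e_k=0,\qquad y\cdot e_k=p_k,\qquad (q_k-U)e_k\in\{x,0\}.
\]
It follows that $x,f,e_1,\dots,e_r$ are orthogonal for $\langle\,,\rangle$, and that
\begin{equation}\label{norms}
\langle f,f\rangle=\frac{\kappa Q}{D},\qquad
\langle e_k,e_k\rangle=-\frac{\kappa\,Q'(q_k)}{v_k^2}\,(\lambda-q_k).
\end{equation}
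By partial fractions,
\[
(\lambda-U)^{-1}\bigl(V-\tfrac12\bigr)e_k=\pi_kf-\frac{e_k}{2(\lambda-q_k)}.
\]
Normalize $f,e_1,\dots,e_r$. The matrix of the system in the resulting frame is skew-symmetric. Since $e_k$ is constant, the only non-zero entry of column $k$ is $\pi_k\sqrt{\langle f,f\rangle/\langle e_k,e_k\rangle}=a_k$, in row $0$.
\end{proof}

At a point $t_j$ with $j>m$, the forms $a_k\,d\lambda$ are holomorphic in $\sqrt{\lambda-t_j}$. At infinity they are holomorphic in $1/\sqrt\lambda$.

\section{Proof of the new formulas}

\begin{proof}[Proof of Theorem \ref{th:curve}]
Let $I_1,I_2,I_3$ be $2\times2$ matrices representing the quaternion units. We identify $w$ with the matrix $w_0+\sum w_kI_k$, so that the quadratic form is the determinant. Vectors of $\CC^3$ become traceless matrices, with $[a,b]=2\,a\times b$. A prime denotes $d/d\lambda$. System (\ref{arrow}) reads $w'=-\frac12(aw+wa)$. Its solutions are
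\[
w=\Psi_+C\,\Psi_-^{-1},\qquad \Psi_\pm'=\mp\tfrac12a\Psi_\pm,\qquad C=\mbox{const}.
\]

Define $b\in\CC^3$ by $b_k=\sqrt{(\lambda-q_k)/Q'(q_k)}$. Then $b\cdot b=0$ and $b'\cdot b'=1/(4Q)$. So $b\times b'$ is a multiple of $b$, and the square of the factor is $-1/(4Q)$. We fix the remaining branches by
\begin{equation}\label{branch}
b\times b'=\frac{i\,b}{2\sqrt Q},\qquad
\sqrt{L_k}=\frac{\sqrt Q}{Q'(q_k)\,b_k},\qquad \sqrt D=v.
\end{equation}
With these choices, $b$ is proportional to the constant vector $\sum v_ke_k/Q'(q_k)$ of $x^\perp$. The orientation of the frame depends only on the point $(\lambda,v)\in\cC$.

The matrices with image in the line $\im b$ form an isotropic plane. It is the one of the two isotropic planes through $b$ that is selected by the orientation. So this plane is single-valued on $\cC$, and it extends over the points above $q_1,\dots,q_n$, where (\ref{okubo}) is regular. Its position relative to the solutions of (\ref{okubo}) is given by
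\[
\Phi=\Psi_+^{-1}(\im b)\in\PP^1.
\]
The monodromy of $\Phi$ is the action of the monodromy of $x^\perp$ on one family of isotropic planes. It is constant by Lemma \ref{lem:okubo}, and it is trivial around the points above $q_1,\dots,q_n$.

Write $\psi'=-\frac12a\psi$ in a unimodular basis in which $b=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The second component $h$ of $\psi$ satisfies a second order equation, and $\Phi$ is a ratio of two of its solutions. We claim that this is the required equation. We have $b\times(b'+a\times b)=\delta\,b$, where $\pm\delta$ is the lower-left entry of the system in the new basis. By (\ref{branch}),
\begin{equation}\label{delta}
\delta=\frac i{2\sqrt Q}-a\cdot b=\frac{i\sqrt Q}{2v}\,H,
\end{equation}
where $H$ is the left-hand side of (\ref{main}). The only poles of $H$ on $\cC$ are simple poles at the $n$ points $(q_k,-v_k)$, $k\le n$. The constant term in (\ref{main}) is general. So $H$ has $n$ simple zeros, and none lies above $\infty$ or above a root of $Q$.

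First take a point of $\cC$ that is not above a root of $Q$. There $a\,d\lambda$ is holomorphic, and $b$ is holomorphic and non-zero. The local monodromy is therefore trivial, and the exponent difference is $1+\operatorname{ord}(\delta\,d\lambda)$. At infinity the same holds after dividing $b$ and $\delta$ by $\sqrt\lambda$. By (\ref{delta}), the difference is $2$ at the zeros of $H$ and $1$ elsewhere.

Next take a point above $q_k$, and put $s=\sqrt{\lambda-q_k}$. Let $\rho$ be the residue of $\pi_kv_k\,d\lambda/v$ at this point of $\cC$. The forms $a_l\,d\lambda$ with $l\ne k$ are holomorphic in $s$. The form $a_k\,d\lambda$ has at most a simple pole in $s$, with residue $2i\rho\sqrt{L_k(q_k)}$. The leading terms of the first identity in (\ref{branch}) give $I_k\times b=-ib/\sqrt{L_k}$ at $s=0$. So the residue of the system for $\psi$ acts on $\im b$ by $-\rho$. In a suitable basis as above, the system is
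\[
\frac{d\psi}{ds}=\begin{pmatrix}-\rho/s+O(1)&O(1)\\ s^e\cdot\mbox{unit}&\rho/s+O(1)\end{pmatrix}\psi,
\qquad e=\operatorname{ord}_s(\delta\,d\lambda).
\]
The exponents of $h$ in $s$ are $\rho$ and $1+e-\rho$. The exponent difference on $\cC$ is thus $\frac{1+e}2-\rho$. There are three cases.
\begin{itemize}
\item At $(q_k,v_k)$ with $k\le n$ we have $e=2$, $\rho=\frac12$. The difference is $1$.
\item At $(q_k,-v_k)$ with $k\le n$ we have $e=0$, $\rho=-\frac12$. The difference is $1$.
\item At the two points above $t_j$, $j\le m$, we have $e=0$, $\rho=\mp\theta_j/2$. The differences are $(1\pm\theta_j)/2$.
\end{itemize}
In the first two cases the monodromy is trivial, so the point is non-singular.

It remains to count parameters. Replace $p_k$ by $p_k/\varepsilon$ for $k\le n$, and let $\varepsilon\to0$. The zeros of $H$ tend to the points $(q_k,-v_k)$. The potential in the normal form $h''=Ph$ of our equation is $P=-\frac14a\cdot a+O(1/\varepsilon)$. Hence
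\[
\varepsilon^2P\longrightarrow\frac1{4D}\sum_{k\le n}p_k^2v_k^2L_k,
\]
and the value of the limit at $q_k$ is $p_k^2/4$. The limiting data determine $(q,p)$ locally. So for small $\varepsilon$ the map from $(q,p)$ to the equation has rank $2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fold}]
Here $n=2$ and $m=0$. We identify $x^\perp$ with the space of traceless matrices, whose quadratic form is the square. Consider the anticommuting matrices
\begin{equation}\label{BC}
B=\begin{pmatrix}0&\lambda-q_1\\ \lambda-q_2&0\end{pmatrix},\qquad
C_k=\begin{pmatrix}\alpha_k&(\lambda-q_1)\beta_k\\ -(\lambda-q_2)\beta_k&-\alpha_k\end{pmatrix},
\end{equation}
where $\alpha_k,\beta_k$ $(k=1,2)$ are polynomials of degree at most $3$ and $2$. On their seven coefficients we impose six linear conditions:
\[
\alpha_k(q_k)=0,\qquad \alpha_k(t_j)+(t_j-q_2)u_j\beta_k(t_j)=0,\qquad
\deg(\alpha_k+\lambda\beta_k)\le2.
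\]
Take a non-zero solution. Then $C_k(t_j)$ kills $(u_j,1)^T$, and the coefficient of $\lambda^3$ in $C_k$ kills $(1,1)^T$.

The polynomial $C_k^2=\alpha_k^2-Q\beta_k^2$ is non-zero, because $Q$ is not a square. It has degree at most $5$ and vanishes at $q_k,t_1,\dots,t_4$. So we can scale $C_k$ to have
\begin{equation}\label{Cnorm}
C_k^2=-\frac{Q'(q_k)}{D(q_k)}\,(\lambda-q_k)\,D .
\end{equation}
Differentiation at $q_k$ gives $\beta_k(q_k)^2=1$. We choose the sign of $C_k$ so that $C_k(q_k)=B(q_k)$. The polynomial $\alpha_1\alpha_2-Q\beta_1\beta_2$ has degree at most $5$ and vanishes at the six roots of $QD$. Hence $C_1$ and $C_2$ anticommute too.

Define a linear map $J$ on $x^\perp$ by $J(f)=B$ and $J(e_k)=C_k$. By (\ref{norms}) and (\ref{Cnorm}), $J(Y)^2=D\langle Y,Y\rangle/\kappa$. Near $q_k$, the vectors $e_1$, $e_2$, $(f-e_k)/(\lambda-q_k)$ form a holomorphic frame of $x^\perp$. Our choice of signs makes $J$ holomorphic in this frame. Thus $J$ is an isomorphism at every finite point other than the $t_j$.

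For solutions $Y$ in $x^\perp$, the matrices $W=J(Y)/\sqrt D$ have constant squares. They therefore satisfy $W'=[\widehat A,W]$ for a unique rational traceless matrix $\widehat A$, which has no finite poles except the $t_j$. In terms of (\ref{arrow}), up to a constant factor,
\begin{equation}\label{W}
W=w_0\frac B{\sqrt Q}+w_1\frac{C_1}{\sqrt{C_1^2}}+w_2\frac{C_2}{\sqrt{C_2^2}}.
\end{equation}

Put $s=\sqrt{\lambda-t_j}$, and use a basis of $\CC^2$ starting with $(u_j,1)^T$. Then $B(t_j)$ is upper triangular and $C_k(t_j)$ is strictly upper triangular. The $w_k$ are holomorphic in $s$. With $S=\diag(s^{-1/2},s^{1/2})$, formula (\ref{W}) shows that $S^{-1}WS$ is holomorphic in $s$. Three orthonormal solutions remain independent at $s=0$, so
\[
\widehat A\,d\lambda=dS\,S^{-1}+S\,\Theta(s)\,S^{-1}ds
\]
with $\Theta$ holomorphic. Hence $\widehat A$ has a simple pole at $t_j$, and its residue is upper triangular with diagonal $(-\frac14,\frac14)$. At infinity the same argument applies to $s=1/\sqrt\lambda$, $B/\lambda$ and $C_k/\lambda^3$.

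By Lemma \ref{lem:okubo}, the system $\Psi'=\widehat A\Psi$ has constant projective monodromy. By continuity its monodromy is constant. Since it is non-resonant, it defines a solution of $G_2(\frac12,\dots,\frac12)$.

The function $R(u)=(q_2u^2-q_1)/(u^2-1)$ takes the required five values, and its critical values are $q_1,q_2$. A quadratic rational function is determined by five values. A change of basis in $\CC^2$ acts on $u$ by a M\"obius map, which does not affect critical values. So the new solution determines $q_1,q_2$ and the four branches in (\ref{slopes}). It also determines $p_k$, because in the Garnier system $\partial q_k/\partial t_j$ is a non-constant affine function of $p_k$.

The roots (\ref{slopes}) define an irreducible $16$-fold covering of the first phase space. We have shown that this covering maps generically injectively to the second phase space. The dimensions agree, so the map is birational.
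\end{proof}

\section{Variations of the new formulas}\label{sec:var}

Take $n=1$ and $(t_1,t_2,t_3)=(1,t,0)$ in Theorem \ref{th:curve}. The curve $\cC$ is parametrized by $\lambda=z^2$, $v=z(\lambda-1)(\lambda-t)$. In the notation of Lemma \ref{lem:old}, choose $v_1=\eta(q-1)(q-t)$, $v_2=1-t$ and $v_3=\tau(t-1)$. Then (\ref{main}) becomes
\[
\frac1{z+\eta}+2p\eta+\frac{\theta_1}{1-\eta^2}+\frac{\theta_2\tau}{\tau^2-\eta^2}=0.
\]
For $Y_1=\mu(\eta)$ and $T_1=\mu(\tau)$, equation (\ref{qdot}) gives
\[
\frac{T_1}{Y_1}\frac{dY_1}{dT_1}=\frac{(\eta+\tau)\bigl(1+2p\eta(\eta-\tau)\bigr)}{2\tau}.
\]
Substituting this into (\ref{qdot}) and (\ref{oka}) for $Y_1$, we find
\[
\mu(-z)=K_{[-\theta_1/2,\,-\theta_2/2,\,\theta_2/2,\,1+\theta_1/2]}\,Y_1.
\]
Okamoto transformations are invertible. So the case $n=1$ of (\ref{main}) is equivalent to Lemma \ref{lem:old}, and hence to the transformation of \cite{VK}.

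The Fuchsian system in Theorem \ref{th:fold} also has a closed form. Differentiating (\ref{W}) and using (\ref{arrow}), we get
\[
\widehat A=\frac{[B',B]}{8Q}+\sum_{k=1}^2\frac{[C_k',C_k]+4\pi_kBC_k}{8\,C_k^2}.
\]
In particular, each non-degenerate algebraic solution of $G_2(0,0,0,0,1)$ gives explicit algebraic solutions of the Schlesinger equations with all $\theta_j=\frac12$.

\section{Algebraic transformations of Garnier systems}

Here we prove Theorem \ref{th:class}. Let $N=n+3\ge5$. Let $T$ be the moduli space of $N$ ordered points on $\PP^1$. The group $\Gamma=\pi_1(T)$ is the pure mapping class group of the $N$-punctured sphere, and it is torsion-free. It acts on the variety $X$ of characters of tuples in $SL_2(\CC)$ with
\[
M_1\cdots M_N=1,\qquad \tr M_j=k_j:=2\cos\pi\theta_j,
\]
where $\theta_N=\theta_\infty$. A {\em loop} is an isotopy class of simple closed curves with at least two punctures on each side. A loop $\gamma$ has a trace function $\tr_\gamma$ on $X$. Objects attached to the second system carry a tilde. We use three published results.
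\begin{enumerate}
\item[\it(a)] The phase space has a smooth birational model over $T$ on which solutions continue along every path in $T$. The monodromy map from each fibre to $X$ is proper, surjective and bimeromorphic \cite{IIS}.
\item[\it(b)] The variety $X$ is irreducible. The products of the $\tr_\gamma$ over finite families of disjoint loops, with repetitions allowed, are linearly independent on $X$ \cite{FKL}.
\item[\it(c)] For $N\ge5$, every isomorphism between finite index subgroups of $\Gamma$ is induced by a homeomorphism of the punctured sphere \cite{Ko}.
\end{enumerate}
By {\it(b)}, distinct loops have distinct trace functions. Hence $\Gamma$ acts faithfully on $X$.

Write $\tr_\gamma=\ell+1/\ell$. For $\ell$ outside a finite set, the monodromy is irreducible on both sides of $\gamma$, since otherwise $\ell$ is a product of local eigenvalues. Conjugating one side by the centralizer of the monodromy along $\gamma$ then defines a free action of $\CC^*$ on the fibre of $\tr_\gamma$. Its orbits are therefore closed. The Dehn twist along $\gamma$ acts as $\ell^{\pm2}\in\CC^*$.

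Fix an algebraic transformation $Z$. Let $T_Z$ be a smooth model of the algebraic closure of $\CC(t)$ in $\CC(Z)$. After shrinking $T_Z$, both $t$ and $\tilde t$ are dominant morphisms $T_Z\to T$. They induce homomorphisms $\varphi,\tilde\varphi:\pi_1(T_Z)\to\Gamma$ with images of finite index.

Take the closure of $Z$ in the fibre product over $T_Z$ of the two models in {\it(a)}. It is invariant under continuation of solutions. Its general fibre $Z_0$ is irreducible and carries an action of $\pi_1(T_Z)$. The monodromy maps $Z_0\to X$ and $Z_0\to\tilde X$ are equivariant. Each is a finite unramified covering over the complement of a proper analytic subset.

\begin{lemma}\label{lem:time}
After a fractional-linear transformation, $\tilde t=t$.
\end{lemma}
\begin{proof}
The group $\ker\varphi$ acts on $Z_0$ by deck transformations over $X$, so it acts through a finite group. By faithfulness, $\tilde\varphi(\ker\varphi)$ is finite, and therefore trivial. By symmetry, $\ker\varphi=\ker\tilde\varphi$. By {\it(c)}, the two homomorphisms differ by a homeomorphism. After permuting the singular points, we may assume that it fixes each puncture. It then acts on $H^1(T,\mathbb Z)$ by $\pm1$, according to its orientation.

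Let $\chi$ be a cross-ratio of four singular points. The form $d\log\chi(\tilde t)\mp d\log\chi(t)$ has no periods on $T_Z$. A rational function with a single-valued logarithm is constant, so $\chi(\tilde t)=c_1\chi(t)^{\pm1}$. Likewise $1-\chi(\tilde t)=c_2(1-\chi(t))^{\pm1}$. These two relations force $\chi(\tilde t)=\chi(t)$.
\end{proof}

From now on $\tilde t=t$. The image of $Z_0$ in $X\times\tilde X$ is then invariant under the diagonal action of a finite index subgroup of $\Gamma$.

\begin{lemma}\label{lem:freq}
For each loop $\gamma$ there are a rational number $c_\gamma>0$ and a root of unity $\zeta$ such that $\tilde\ell=\zeta\ell^{c_\gamma}$ on $Z_0$, for suitable branches.
\end{lemma}
\begin{proof}
Choose a proper analytic subset $\Delta\subset X$, outside which $X$ is smooth, $d\tr_\gamma\ne0$, and $Z_0\to X$ is a finite covering. For all but countably many $\ell$ with $|\ell|=1$, some $\CC^*$-orbit in the fibre of $\tr_\gamma$ is not contained in $\Delta$. This orbit meets $\Delta$ discretely, so it contains an orbit of the unit circle that avoids $\Delta$. The same holds for the circle orbits of all points in a small ball around one of its points. Fix a branch of $Z_0$ over this ball.

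Take a point of the ball where $|\ell|=1$, where $\ell$ is not a root of unity, and where $\tilde\ell$ is outside the finite exceptional set. Its circle orbit lifts to a circle $O\subset Z_0$, which covers it with some degree $d$. Some element of $\pi_1(T_Z)$ preserves $O$ and maps to a positive power, say the $e$-th, of the Dehn twist. It acts on $O$ as a rotation by a number $\omega$ with $\omega^d=\ell^{\pm2e}$.

This rotation has dense orbits. Hence $O$ maps into a single $\CC^*$-orbit in $\tilde X$. We obtain a continuous function $O\to\CC^*$ which the rotation multiplies by $\tilde\ell^{\pm2e}$. A non-zero Fourier coefficient of this function shows that $\tilde\ell^{2e}$ is a power of $\omega$. Thus $\tilde\ell^{\,i}=\ell^{\,j}$ for some integers $i\ne0$ and $j$.

The real hypersurface $|\ell|=1$ is not covered by countably many proper analytic subsets. So one such relation holds on the whole ball, and by continuation on $Z_0$. We have $j\ne0$ because $\tilde\ell$ is not constant.
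\end{proof}

Let $\mathcal Z$ be the Zariski closure of the image of $Z_0$ in $X\times\tilde X$. It is irreducible, and the relations of Lemma \ref{lem:freq} hold on it.

Consider a subsurface which is a sphere with four holes, bounded by punctures and loops. Let $F_1F_2F_3F_4=1$ be its boundary monodromies, with traces $f_i$. From here on, $x,y,z$ denote the traces of $F_1F_2$, $F_2F_3$, $F_1F_3$. We call the three corresponding loops a {\em triple}. The traces satisfy Fricke's equation
\begin{equation}\label{fricke}
x^2+y^2+z^2+xyz-\omega_1x-\omega_2y-\omega_3z+\omega_0=0,
\end{equation}
where
\begin{gather*}
\omega_1=f_1f_2+f_3f_4,\qquad \omega_2=f_2f_3+f_1f_4,\qquad \omega_3=f_1f_3+f_2f_4,\\
\omega_0=f_1^2+f_2^2+f_3^2+f_4^2+f_1f_2f_3f_4-4.
\end{gather*}
For general $x=\ell+1/\ell$, equation (\ref{fricke}) defines a smooth conic isomorphic to $\CC^*$. The Dehn twist acts on it by multiplication by $\ell^{\pm2}$, and $y$ has a simple pole at each of its two ends. Together with {\it(b)}, this shows that $x$, $y$ and the traces of the boundary loops are algebraically independent on $X$.

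Since $N\ge5$, at least one boundary trace, say $f_4$, is non-constant. So $\omega_1,\omega_2,\omega_3$ vanish identically only if $f_1=f_2=f_3=0$. Even then $\omega_0=f_4^2-4$ is not identically $-4$.

\begin{lemma}\label{lem:triple}
The three loops of a triple have the same number $c$, and $c\in\{\frac12,1,2\}$. If $c=1$, then $(\tilde x,\tilde y,\tilde z)=(\epsilon_1x,\epsilon_2y,\epsilon_3z)$ with signs satisfying $\epsilon_1\epsilon_2\epsilon_3=1$, and $\tilde\omega_i=\epsilon_i\omega_i$. If $c=2$, then three of the four holes are punctures with $k_j=0$.
\end{lemma}
\begin{proof}
Fix general values of the boundary traces on $\mathcal Z$, and let $S,\tilde S$ be the resulting surfaces (\ref{fricke}). Project this fibre of $\mathcal Z$ to $S\times\tilde S$, and take a component $\mathcal Y$ of the closure that dominates $S$. By Lemma \ref{lem:freq}, it is generically finite over both $S$ and $\tilde S$. It is invariant under some powers of the three Dehn twists.

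At a general point of $\mathcal Y$, write $x=\ell+1/\ell$ with $|\ell|>1$. Under the $j$-th power of the twist along the $x$-loop, $y$ grows like $|\ell|^{2j}$ and $\tilde y$ grows like $|\ell|^{2jc_x}$. Hence $c_y=c_x$, and similarly $c_z=c_x$.

The extension $\CC(\mathcal Y)/\CC(S)$ ramifies over finitely many curves of $S$. A power of the twist along the $y$-loop permutes them. On a component of $\{x=\pm2\}$ the function $y$ is non-constant, so the images of that component under this power are Zariski dense in $S$. The extension is therefore unramified over the components of $\{x=\pm2\}$.

By Lemma \ref{lem:freq}, the algebraic function $\tilde x(x)$ can branch only at $x=\pm2$ and $\infty$. The field $\CC(x)$ is algebraically closed in $\CC(S)$. So each ramification index of $\tilde x(x)$ above $x=2\epsilon$, $\epsilon=\pm1$, divides the multiplicities of the components of the conic
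\[
(y+\epsilon z)^2-\omega_2y-\omega_3z+4-2\epsilon\omega_1+\omega_0=0.
\]
This conic is a double line only if $\omega_3=\epsilon\omega_2$ and $\omega_2^2/4=4-2\epsilon\omega_1+\omega_0$. If this held for both signs, we would have $\omega_1=\omega_2=\omega_3=0$ and $\omega_0=-4$, which was excluded above. Thus $\tilde x(x)$ has at most one finite branch point, with indices at most $2$. Its degree is then at most $2$. The same holds for $x(\tilde x)$. Since $\tilde x\sim\zeta x^c$ at infinity, we get $c\in\{\frac12,1,2\}$.

Let $c\in\{1,2\}$. If $\zeta\ne\pm1$, the function $\zeta\ell^c+\zeta^{-1}\ell^{-c}$ branches at both $x=2$ and $x=-2$. So $\tilde x=\pm x$ for $c=1$, and $\tilde x=\pm(x^2-2)$ for $c=2$. The same holds for $y$ and $z$. For $c=1$, the claim follows by comparing the two irreducible cubics (\ref{fricke}).

For $c=2$, the equation of $\tilde S$ becomes a polynomial of degree $6$ in $x,y,z$, even in each variable. It is divisible by the cubic (\ref{fricke}) and by all its images under sign changes of the variables. So there are at most two such images. An odd number of sign changes alters the term $xyz$, and an even number does not. Hence even sign changes preserve (\ref{fricke}), which means $\omega_1=\omega_2=\omega_3=0$.
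\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
Suppose first that $c_\gamma=1$ for all loops. For increasing indices smaller than $N$, the products $M_iM_j$ and $M_iM_jM_l$ are monodromies along loops. Their traces on the two sides agree up to signs $\epsilon_{ij}$ and $\epsilon_{ijl}$.

Lemma \ref{lem:triple} gives $\epsilon_{ij}\epsilon_{jl}\epsilon_{il}=1$, so $\epsilon_{ij}=\epsilon_i\epsilon_j$ for some signs $\epsilon_i$. A Schlesinger transformation can multiply $\tilde M_1,\dots,\tilde M_{N-1}$ by arbitrary signs. So we may assume that all $\epsilon_{ij}=1$. For $i<j<l<h<N$, apply the lemma with $(F_1,F_2,F_3)$ equal to
\[
(M_iM_j,M_l,M_h),\qquad(M_i,M_jM_l,M_h),\qquad(M_i,M_j,M_lM_h).
\]
We get $\epsilon_{ijl}=\epsilon_{ijh}=\epsilon_{jlh}=\epsilon_{ilh}$. Thus all $\epsilon_{ijl}$ coincide. Changing the sign of all of $\tilde M_1,\dots,\tilde M_{N-1}$ if necessary, we may assume that they equal $1$.

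For $(F_1,F_2,F_3)=(M_i,M_j,M_l)$, the coefficients $\omega_1,\omega_2,\omega_3$ now agree on the two sides. Comparing the coefficients of $f_4$ gives $\tilde k_j=k_j$ for $j<N$. An $SL_2$ character is determined by the traces of the ordered products of at most three generators. Hence the two systems have the same monodromy, and $Z$ is a Schlesinger transformation.

Now suppose that $c_\gamma\ne1$ for some loop. Inverting $Z$ if necessary, we have $c_\gamma=2$. If $N\ge6$, then $\gamma$ belongs to a triple whose subsurface has at least two boundary loops. Indeed, either both sides of $\gamma$ contain at least three punctures, or one side contains at least four. This contradicts Lemma \ref{lem:triple}.

So $N=5$. The loop $\gamma$ encloses two punctures, and any of the other three can serve as the third hole. By Lemma \ref{lem:triple}, all $k_j$ vanish. On the five-punctured sphere, any two loops are joined by a chain of successively disjoint loops. For two disjoint loops there is a third one that lies in a triple with each of them. Hence $c=2$ for all loops.

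After a Schlesinger transformation, $\theta=(\frac12,\dots,\frac12)$. Let $Z_1$ be the rational map of degree $16$ from Theorem \ref{th:fold}. The local traces of its target are $\pm2$. So it is not a Schlesinger transformation, and Lemma \ref{lem:triple} excludes $c=\frac12$ for it. Thus $Z_1$ has $c=2$ too. Apply $Z_1$ to the first factor of $Z$. We obtain an algebraic transformation from $G_2(0,0,0,0,1)$ to $G_2(\tilde\theta)$ with $c=1$ for all loops. By the first part of the proof, it is a Schlesinger transformation. Therefore $Z$ is $Z_1$ followed by a Schlesinger transformation.
\end{proof}

\end{document}
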